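# Nash Equilibria of Random Games Have No Overlap Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every family of games driven by Gaussian randomness, an approximate Nash equilibrium can be reached by a martingale that starts from a fixed profile and has bounded volatility in every direction while the payoffs are gradually revealed. The trade-off between volatility and exploitability is dimension-free and optimal up to a constant. As a consequence, approximate equilibria never have the branching overlap gap property, the obstruction that marks where gradient methods fail in random optimization. The proof turns the degree argument behind Nash's theorem into a stochastic control.

## 1 Introduction

Every finite game has a Nash equilibrium, but the proof of this fact is topological and says little about how to reach one. Finding an equilibrium is PPAD-complete (Daskalakis et al., 2009). It remains so when a constant fraction of the players may be ignored (OpenAI, 2026).

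These are worst-case statements. Gemp, Marris and Piliouras (2024) argue that they need not deter us, just as NP-hardness did not deter deep learning. They cast equilibrium computation as stochastic non-convex optimization, in the hope that gradient methods succeed on typical games.

For random optimization problems there is now a theory of when such hopes fail. Gradient descent, Langevin dynamics and message passing, run for bounded time, are *stable*: similar inputs give similar outputs. Run on a family of correlated instances, a stable algorithm produces solutions with a continuous range of mutual overlaps. If no such family of solutions exists, the problem has an *overlap gap property* (OGP), and stable algorithms fail on typical instances (Gamarnik and Sudan, 2017). The *branching* OGP gives the exact limit of Lipschitz algorithms in spin glasses (Huang and Sellke, 2021; 2023).

Guaranteed existence of a solution is no protection in itself. Number partitioning has good solutions by the pigeonhole principle, and it has an overlap gap (Gamarnik and Kızıldağ, 2023). This leads to our question:

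$$\textbf{Can random games confront stochastic optimization with an overlap gap?}$$

**Our results.** They cannot. We allow any interaction graph, any deterministic base game and any correlation between payoffs, provided the randomness enters as a Lipschitz function of a Gaussian vector. We prove the following.

- **A martingale form of Brouwer's theorem** (Theorem 1). Reveal the randomness as a Brownian motion. There is a martingale with a deterministic start and volatility at most $\Lambda$ in every direction that ends at an exact equilibrium of a nearby game. Its root-mean-square exploitability in the true game is $O(1/\Lambda)$, which is optimal (Proposition 1).
- **An equilibrium selection without aggregate uncertainty** (Corollary 2). In any such family of $n$-player games one can select approximate equilibria whose linear statistics all fluctuate as if the players were independent. Any $o(n)$ continuous statistics can be made exactly constant.
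- **No overlap gap** (Theorem 2). With a bounded number of actions per player, approximate equilibria of correlated games contain continuously branching trees of every finite shape.

These results are structural. We do not give an efficient algorithm, and Section 7 states what remains open.

## 2 Preliminaries

There are $n$ players, and player $k$ has $m_k\le m$ actions. Mixed profiles form the product of simplices $\mathcal X\subset\mathbb R^N$, where $N=\sum_k m_k$. We write $|\cdot|$ for the Euclidean norm, so $|x|^2\le n$ on $\mathcal X$.

An *ensemble* is a family of normal-form games whose payoffs depend continuously on $\xi\in\mathbb R^D$, where $\xi\sim\mathcal N(0,I)$. Let $\nabla^k(\xi,x)\in\mathbb R^{m_k}$ list player $k$'s expected payoffs against $x_{-k}$, and let $\nabla=(\nabla^1,\dots,\nabla^n)$. Exploitability is measured by

$$\epsilon_k(\xi,x)=\max_{z\in\Delta^{m_k-1}}\langle\nabla^k(\xi,x),z-x_k\rangle,\qquad \bar\epsilon(\xi,x)^2=\frac1n\sum_k\epsilon_k(\xi,x)^2 .$$

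We call $x$ an *$\epsilon$-equilibrium* if $\bar\epsilon\le\epsilon$. All but an $\epsilon$ fraction of the players can then gain at most $\sqrt\epsilon$ by deviating.

At temperature $\tau>0$, the loss of Gemp et al. (2024) with unit weights is

$$\mathcal L^\tau(\xi,x)=\sum_k\big|\Pi_{T\Delta}\big(\nabla^k(\xi,x)-\tau\ln x_k\big)\big|^2,$$

where $\Pi_{T\Delta}$ subtracts the mean from a vector. Its zeros are the logit equilibria.

**Definition 1.** An ensemble is *$L$-Lipschitz* if $|\nabla(\xi,x)-\nabla(\xi',x)|\le L|\xi-\xi'|$ for all $\xi,\xi'$ and all $x\in\mathcal X$.

This restricts only how the randomness enters, and places no limit on how strongly players influence one another. Here are three examples.

- Any fixed game with independent $\mathcal N(0,\sigma^2)$ bonuses on the actions has $L=\sigma$.
- A graphical game on any fixed graph, with independent standard Gaussian or uniform $[0,1]$ payoffs, has $L\le1$.
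- The polymatrix game $u_k=n^{-1/2}\sum_{l\ne k}x_k^\top(a\,\xi_{kl}+b\,\xi_{lk}^\top)x_l$ has $L\le|a|+|b|$. It ranges from zero-sum to common interest.

A continuous martingale $X$ has *volatility at most $\Lambda$* if its quadratic variation satisfies $d\langle X\rangle_t\preceq\Lambda^2I\,dt$.

## 3 Related Work

Average-case results for Nash equilibria have treated one ensemble at a time. Bimatrix games with independent payoffs are easy with high probability (Bárány et al., 2007), and learning dynamics in other random games are chaotic (Galla and Farmer, 2013). Hardness survives constant noise in bimatrix games (Boodaghians et al., 2020), and PPAD is hard on average relative to a random oracle (Fleming et al., 2026). We know of no earlier result on overlap gaps that holds for all ensembles.

Table 1 lists the overlap gaps that we exclude. Each is taken in its ensemble form, which forbids a configuration at every level of correlation between the instances.

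| Overlap gap | Forbidden configuration | Source |
|---|---|---|
| Pair | two solutions at an intermediate overlap | Gamarnik and Jagannath (2021) |
| Star | many solutions with equal intermediate overlaps | Rahman and Virág (2017) |
| Branching | a densely branching ultrametric tree of solutions | Huang and Sellke (2021; 2023) |

*Table 1: Obstructions to stable algorithms. By Theorem 2, none occurs for approximate equilibria.*

The classical result closest to ours is Browder's (1960) theorem, which gives a connected set of fixed points along any path of instances. That set may be a single very long curve. A branching tree needs many nearly orthogonal ways to continue at every stage, and our volatility bound supplies them.

Gromov's (2003) waist theorem says that a continuous map into a low-dimensional space has a fiber close to most of Gaussian space. Corollary 2 contains a mean-square version of this, while Theorem 1 allows a target of any dimension. Klartag (2018) used stochastic localization to prove a waist inequality for holomorphic maps.

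We borrow several ideas.

- Martingales with bounded increments underlie the spin-glass algorithms of Subag (2021), Montanari (2019) and El Alaoui et al. (2021).
- Lemma 1 is a form of the principle that minimal surfaces lie in the $p$-convex hull of their boundary (Harvey and Lawson, 2013).
- Martingales whose covariance is a projection represent minimal surfaces and curvature flows (Soner and Touzi, 2003; Neel, 2012; Larsson and Ruf, 2020).
- Mollifying a value function is a device of Krylov (2000).

## 4 Nash Equilibrium as a Stochastic Process

We work with an arbitrary family of Brouwer maps. Let $K\subset\mathbb R^N$ be nonempty, compact and convex, with $|x|\le R$ on $K$. Let $\Phi:\mathbb R^D\times K\to K$ be continuous, and fix $\Lambda>0$.

The guiding picture is a soap film. Place the instances on a sphere, draw their fixed points above them, and span the resulting set by a minimal surface. For topological reasons the surface passes over the center of the sphere. Brownian motion on it, started there, is a martingale that ends at a fixed point. Our proof follows this picture without constructing the surface. All proofs are in the appendix.

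### 4.1 Spanning the Equilibrium Set

Take $p\ge D$. For $w\in\mathbb R^p$, let $\hat w$ be its first $D$ coordinates. The other coordinates will serve as a clock. Define the nonempty compact set

$$Z=\{(w,y)\in\mathbb R^p\times\mathbb R^N:\ |w|^2=p,\ \ \Lambda y\in K,\ \ \Phi(\hat w,\Lambda y)=\Lambda y\}.$$

Let $\mathcal P$ be the set of rank-$p$ orthogonal projections of $\mathbb R^{p+N}$.

**Lemma 1.** *Let $\psi:\mathbb R^{p+N}\to\mathbb R$ be smooth, with bounded Hessian and compact sublevel sets. Suppose that for some $c>0$, $\operatorname{tr}(P\nabla^2\psi)\ge c$ everywhere, for all $P\in\mathcal P$. Then $\min_y\psi(0,y)\le\max_Z\psi$.*

This is the only step that uses topology.

### 4.2 From Surfaces to Martingales

Let $W$ be a Brownian motion in $\mathbb R^{p+N}$. A *control* is a progressively measurable process $P_t\in\mathcal P$ together with a stopping time $T$ of finite mean. From a starting point $z_0$ it produces the martingale

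$$z_t=(w_t,y_t)=z_0+\int_0^{t\wedge T}P_s\,dW_s .$$

**Lemma 2.** *For every $\delta>0$ there are a starting point $z_0=(0,y_0)$ and a control such that*

$$\mathbb E\operatorname{dist}(z_T,Z)+\delta\,\mathbb E|z_T|^2\le\delta\,(p+R^2/\Lambda^2+\delta).$$

At each instant $z_t$ moves in exactly $p$ directions, so any motion spent on $y$ is missing from $w$. The total motion of $y$ is small, because $y$ ends near a bounded set. Hence $w$ is nearly a Brownian motion.

### 4.3 A Martingale Fixed Point Theorem

**Theorem 1.** *For every $\Lambda>0$ there are a point $x_0\in K$ and a filtered probability space carrying a standard Brownian motion $(B_t)_{t\le1}$ in $\mathbb R^D$, a continuous $K$-valued martingale $(X_t)_{t\le1}$ and a random vector $\xi'\in\mathbb R^D$, such that:*

1. *$X_0=x_0$, and $X$ has volatility at most $\Lambda$;*
2. *$\Phi(\xi',X_1)=X_1$ almost surely;*
3. *$\mathbb E|\xi'-B_1|^2\le\Lambda^{-2}\,\mathbb E|X_1-x_0|^2\le R^2/\Lambda^2$.*

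The bounds do not depend on $D$, on $N$, or on the modulus of continuity of $\Phi$. Since $B$ is Brownian in the common filtration, $X_t$ never anticipates the part of the instance $\xi=B_1$ that is still to be revealed.

### 4.4 Connection to Exploitability

**Corollary 1.** *For every $L$-Lipschitz ensemble and every $\Lambda>0$, there is a martingale in $\mathcal X$ as in Theorem 1 with*

$$\mathbb E\,\bar\epsilon(B_1,X_1)^2\le 2L^2/\Lambda^2 .$$

*For every $\tau>0$ there is also one with $\mathbb E\,\mathcal L^\tau(B_1,X_1)\le nL^2/\Lambda^2$.*

Thus the loss per player can be made as small as desired, with a volatility that depends on neither the game nor the temperature.

## 5 Analysis

In a game with strong interactions, one player's shock can move everyone. Theorem 1 shows that a small sacrifice in incentives always prevents this. Such conclusions usually require that each player has little influence on the others, as in Kalai (2004).

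**Corollary 2.** *Take any ensemble, any $\Lambda>0$, and any continuous $s:\mathcal X\to\mathbb R^j$ with $j\ge0$. There are jointly distributed $\xi\sim\mathcal N(0,I)$, $\xi'$ and $x$ such that $x$ is an exact Nash equilibrium of the game $\xi'$, and:*

1. *$\mathbb E|\xi'-\xi|^2\le n/\Lambda^2+j$;*
2. *$\mathbb E\exp\langle v,x-\mathbb Ex\rangle\le\exp(\Lambda^2|v|^2/2)$ for every $v\in\mathbb R^N$;*
3. *$s(x)$ is almost surely constant.*

*If the ensemble is $L$-Lipschitz, then $\mathbb E\,\bar\epsilon(\xi,x)^2\le2L^2(\Lambda^{-2}+j/n)$.*

For example, the average probability of a given action in any group of $g$ players is within $O(\Lambda/\sqrt g)$ of a forecast made before the payoffs are drawn. The trade-off cannot be improved.

**Proposition 1.** *Let $\Lambda\ge1$, and let $n$ be a multiple of $\lceil25\Lambda^2\rceil$. There is a $1$-Lipschitz two-action ensemble in which every random profile $x$ with $\operatorname{Cov}(x)\preceq\Lambda^2I$ has $\mathbb E\,\bar\epsilon(\xi,x)^2\ge1/(700\Lambda^2)$.*

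## 6 Algorithms and the Overlap Gap

### 6.1 Trees of Correlated Games

A *tree shape* consists of a branching number $b$, a depth $H$, and times $0=t_0<\dots<t_H=1$. Give each non-root vertex of the $b$-ary tree of depth $H$ an independent standard Gaussian vector $g\in\mathbb R^D$. Each leaf $u\in[b]^H$ receives the instance

$$\xi^u=\sum_{d=1}^H\sqrt{t_d-t_{d-1}}\;g_{u_1\dots u_d}.$$

Let $u\wedge v$ be the depth of the last common ancestor of two leaves, so $u\wedge u=H$. Then $\xi^u$ and $\xi^v$ are standard Gaussian vectors with correlation $t_{u\wedge v}$.

The outputs of a Lipschitz algorithm on these instances have overlaps that concentrate at $\chi(t_{u\wedge v})$, for a continuous nondecreasing function $\chi$. The branching OGP asserts that for every such function, some tree shape carries no solutions with those overlaps (Huang and Sellke, 2021; 2023).

### 6.2 Equilibria Always Branch

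**Theorem 2.** *Fix $m$ and $L,\epsilon>0$, and put $\Lambda=4L/\epsilon$. Consider any sequence of $L$-Lipschitz ensembles with $n\to\infty$ players and at most $m$ actions each. There are a subsequence, profiles $x_0=x_0(n)$, and a nondecreasing $m\Lambda^2$-Lipschitz function $q$ on $[0,1]$ with $|x_0|^2/n\to q(0)$, such that the following holds.*

*For every tree shape and every $\eta>0$, with probability $1-O(e^{-n/(4\Lambda^2)})$ along the subsequence, the games $\xi^u$ have $\epsilon$-equilibria $x^u$ satisfying*

$$\Big|\tfrac1n\langle x^u,x^v\rangle-q(t_{u\wedge v})\Big|\le\eta,\qquad\Big|\tfrac1n\langle x^u,x_0\rangle-q(0)\Big|\le\eta$$

*for all leaves $u,v$. The implied constant does not depend on $n$.*

One function $q$ serves all tree shapes, so the branching OGP fails at every accuracy $\epsilon>0$.

Trees of depth two give arbitrarily many equilibria with pairwise overlap $q(t)$, for any $0<t<1$. As $t$ varies, $q(t)$ passes continuously from the overlap $q(0)$ for independent games to the self-overlap $q(1)$. So the pair and star gaps fail as well.

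## 7 Conclusion

The topological argument that guarantees an equilibrium also constrains the geometry of equilibria in random games. It yields a martingale of bounded volatility leading to them, and it leaves no room for a branching overlap gap. The obstruction that limits gradient methods in spin glasses is therefore absent from the loss of Gemp et al. (2024) and from exploitability itself.

The result has three limits.

- The martingale is not constructed efficiently. An ensemble may consist of a single game, so a polynomial-time construction for all ensembles would make PPAD easy.
- The randomness is a function of a Gaussian vector, so we do not treat resampling the edges of a sparse random graph.
- We exclude only tree-indexed overlap gaps. This does not cover the ladder configurations of Wein (2022), or arguments that use more about $\chi$ than continuity and monotonicity.

The main open question is whether $X_1$ can be replaced by a Lipschitz function of $\xi$, with a constant independent of $n$, when $m$ is bounded and $\nabla$ is also Lipschitz in $x$. A positive answer would show that low-degree polynomials solve every such ensemble.

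## Appendix A: The Martingale and Its Properties

### A.1 Proof of Lemma 1

Suppose that $\max_Z\psi<c_0<\min_y\psi(0,y)$. The set $S=\{\psi\le c_0\}$ is compact and misses $\{w=0\}$. So it misses $\{|w|\le\beta\}$ for some $0<\beta<\sqrt p$.

**A surface of finite area.** Let $\Pi_K$ be the nearest-point projection onto $K$, and put

$$F(w,y)=y-\Lambda^{-1}\Phi\big(\hat w,\Pi_K(\Lambda y)\big),\qquad \Omega=\{|w|<\sqrt p\}\times\{|y|<R/\Lambda+1\}.$$

The zeros of $F$ with $|w|=\sqrt p$ are exactly the points of $Z$, and these lie in the open set $\{\psi<c_0\}$. By compactness there is $\theta\in(0,1)$ such that every point of $\overline\Omega$ with $|w|=\sqrt p$ and $|F|\le\theta$ lies in $S$.

By smooth approximation and Sard's theorem, choose a smooth map $\tilde F:\mathbb R^{p+N}\to\mathbb R^N$ that has $0$ as a regular value and satisfies $|\tilde F-F|\le\theta$ on $\overline\Omega$. Then $M=\tilde F^{-1}(0)\cap\overline\Omega$ is a compact subset of a $p$-dimensional submanifold. Its $p$-dimensional Hausdorff measure $\mathcal H^p(M)$ is therefore finite.

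**The gradient flow cannot uncover the center.** Let $\varphi_s$, $s\ge0$, be the flow of $-\nabla\psi$. It exists for all time because the Hessian is bounded, and it maps $S$ into $S$. Let $\pi(w,y)=w$, and define

$$\Theta_s(z)=\big(\pi\varphi_s(z),\tilde F(z)\big).$$

Fix $v\in\mathbb R^p$ with $|v|\le\beta$. We claim that $\Theta_s\ne(v,0)$ on $\partial\Omega$.

- If $|y|=R/\Lambda+1$, then $|\tilde F-y|\le R/\Lambda+\theta<|y|$, so $\tilde F\ne0$.
- If $|w|=\sqrt p$ and $\tilde F(z)=0$, then $z\in S$. Hence $\varphi_s(z)\in S$ and $|\pi\varphi_s(z)|>\beta$.

The linear homotopy from $\Theta_0=(w,\tilde F)$ to the identity also avoids $(v,0)$ on $\partial\Omega$. This follows from the same inequality in the first case, and from $\sqrt p>\beta$ in the second.

Since $(v,0)\in\Omega$, the Brouwer degree of $\Theta_s$ at $(v,0)$ is $1$ for every $s$. So $\pi\varphi_s(M)$ contains the ball of radius $\beta$ in $\mathbb R^p$. As $\pi$ is $1$-Lipschitz, $\mathcal H^p(\varphi_s(M))$ is bounded below by a positive constant.

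**The gradient flow shrinks area.** Transport a tangent $p$-frame $V$ of $M$ along the flow, so that $\dot V=-\nabla^2\psi\,V$. With $P=V(V^\top V)^{-1}V^\top\in\mathcal P$,

$$\frac{d}{ds}\log\sqrt{\det V^\top V}=-\operatorname{tr}(P\nabla^2\psi)\le-c .$$

The area formula gives $\mathcal H^p(\varphi_s(M))\le e^{-cs}\,\mathcal H^p(M)\to0$, a contradiction. ∎

### A.2 Proof of Lemma 2

Define the value function

$$U(z)=\inf\ \mathbb E\big[\operatorname{dist}(z_T,Z)+\delta pT\big],$$

where the infimum is over all controls, started from $z$. For a fixed control the cost is $1$-Lipschitz in $z$, so $U$ is $1$-Lipschitz. Taking $T=0$ shows that $0\le U\le\operatorname{dist}(\cdot,Z)$.

For $P\in\mathcal P$, $h>0$ and a standard Gaussian vector $g$, we have

$$U(z)\le\delta ph+\mathbb E\,U(z+\sqrt h\,Pg).\tag{1}$$

To see this, fix $\theta>0$ and choose a $\theta$-optimal control for each point of a countable $\theta$-dense set. From $z$, use the constant projection $P$ for time $h$. Then continue with the control of the first listed point within distance $\theta$ of the current position. The total cost exceeds the right side of (1) by at most $3\theta$.

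Let $U_r$ be the convolution of $U$ with a smooth probability density supported in the ball of radius $r$. Then $U_r\ge0$, $|U_r-U|\le r$, and all derivatives of $U_r$ of positive order are bounded. Inequality (1) is preserved by convolution. Expanding it as $h\to0$ gives

$$\operatorname{tr}(P\nabla^2U_r)\ge-2\delta p\qquad\text{for all }P\in\mathcal P .$$

Hence $\psi=U_r+(\delta+r)|z|^2$ satisfies the hypotheses of Lemma 1, with $c=2rp$.

Put $\varrho^2=p+R^2/\Lambda^2$. On $Z$ we have $U=0$ and $|z|^2\le\varrho^2$. Lemma 1 therefore gives a point $y_r$ with

$$U(0,y_r)+(\delta+r)|y_r|^2\le2r+(\delta+r)\varrho^2 .$$

The points $y_r$ stay bounded as $r\to0$, and any limit point $y_0$ satisfies $U(0,y_0)+\delta|y_0|^2\le\delta\varrho^2$.

Take a $\delta^2$-optimal control from $(0,y_0)$. Since $\operatorname{tr}P_t=p$, the Itô isometry gives $\mathbb E|z_T|^2=|y_0|^2+p\,\mathbb ET$. The lemma follows. ∎

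### A.3 Proof of Theorem 1

Apply Lemma 2 with $\delta=p^{-2}$, and let $p\to\infty$ with $D,N,R,\Lambda$ fixed. The lemma gives

$$\mathbb E\operatorname{dist}(z_T,Z)=O(1/p),\qquad |y_0|^2+p\,\mathbb ET=\mathbb E|z_T|^2\le p+O(1).$$

The first estimate implies $\mathbb E|w_T|\ge\sqrt p-O(1/p)$, and so $\mathbb E|w_T|^2\ge p-o(1)$. Combining this with the second,

$$|y_0|^2\le\mathbb E|y_T|^2=O(1),\qquad\mathbb E\big(|w_T|-\sqrt p\big)^2=O(1),\qquad\mathbb ET=O(1).\tag{2}$$

**Completing $w$ to a Brownian motion.** For $t<T$, let $A_t$ be the upper left $p\times p$ block of $P_t$. For $t\ge T$, let $A_t=0$. Then $0\preceq A_t\preceq I$ and $d\langle w\rangle_t=A_t\,dt$.

Let $W'$ be an independent Brownian motion in $\mathbb R^p$, and set

$$\beta_t=w_t+\int_0^t(I-A_s)^{1/2}\,dW'_s .$$

By Lévy's characterization, $\beta$ is a standard Brownian motion. Because $\operatorname{tr}P_t=p$, for $t<T$ we have the key identity

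$$\operatorname{tr}(I-A_t)\,dt=\operatorname{tr}\,d\langle y\rangle_t .\tag{3}$$

In particular, $\mathbb E|\beta_T-w_T|^2=\mathbb E|y_T-y_0|^2=O(1)$.

**The stopping time is close to one.** By (2) and the last estimate, $\mathbb E(|\beta_T|-\sqrt p)^2=O(1)$. Cauchy–Schwarz then gives $\mathbb E\big||\beta_T|^2-p\big|=O(\sqrt p)$.

Itô's formula gives $|\beta_T|^2-pT=2\int_0^T\langle\beta,d\beta\rangle$. By the Burkholder–Davis–Gundy, Cauchy–Schwarz and Doob inequalities, with absolute constants $C,C'$,

$$\mathbb E\big||\beta_T|^2-pT\big|\le C\,\mathbb E\Big[\sqrt T\sup_{t\le T}|\beta_t|\Big]\le C'\sqrt p\;\mathbb ET=O(\sqrt p).$$

Together these estimates give $\mathbb E|T-1|=O(p^{-1/2})$.

**Approximate versions of the three claims.** For $t\le1$ define

$$B^p_t=\hat\beta_t,\qquad X^p_t=\Lambda y_t,\qquad \xi'^{\,p}=\hat w_1 .$$

The martingale $X^p$ has volatility at most $\Lambda$, because $P_t\preceq I$. Its starting point is deterministic, and is bounded by (2). Identity (3) gives

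$$\mathbb E|\xi'^{\,p}-B^p_1|^2\le\Lambda^{-2}\,\mathbb E|X^p_1-X^p_0|^2+D\,\mathbb E(1-T)_+ .\tag{4}$$

Moreover,

$$\mathbb E\big|(\hat w_T,y_T)-(\hat w_1,y_1)\big|^2\le(D+N)\,\mathbb E(T-1)_+\to0 .$$

So the distance from $(\xi'^{\,p},X^p_1)$ to the closed set $\{(\xi,x)\in\mathbb R^D\times K:\Phi(\xi,x)=x\}$ tends to zero in probability.

**Passing to the limit.** The volatility bounds give uniform moment bounds of every order on $(B^p,X^p,\xi'^{\,p})$. They also give tightness, by Kolmogorov's criterion. Let $(B,X,\xi')$ be a subsequential limit in law, and use the filtration $\mathcal F_t$ generated by $(B,X)$.

The following properties can be tested against bounded continuous functions of the past, so they pass to the limit:

- $B$, $X$ and $B_tB_t^\top-tI$ are martingales;
- $\langle v,X_t\rangle^2-\Lambda^2|v|^2t$ is a supermartingale for each $v$.

Thus $B$ is an $\mathcal F_t$-Brownian motion, and $X$ has volatility at most $\Lambda$ and a deterministic start $x_0$.

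Almost surely $X_1\in K$ and $\Phi(\xi',X_1)=X_1$. By convexity, $X_t=\mathbb E[X_1\mid\mathcal F_t]\in K$. Finally, (4) passes to the limit by uniform integrability, and $\mathbb E|X_1-x_0|^2\le\mathbb E|X_1|^2\le R^2$. ∎

## Appendix B: Exploitability and Fluctuations

### B.1 Proof of Corollary 1

Take $K=\mathcal X$, $R=\sqrt n$ and $\Phi(\xi,x)=\Pi_{\mathcal X}(x+\nabla(\xi,x))$. The fixed points of $\Phi(\xi,\cdot)$ are the Nash equilibria of the game $\xi$.

A simplex has diameter at most $\sqrt2$. So if $x$ is an equilibrium of the game $\xi'$, then $\epsilon_k(\xi,x)\le\sqrt2\,|\nabla^k(\xi,x)-\nabla^k(\xi',x)|$. Squaring and summing over players,

$$\bar\epsilon(\xi,x)^2\le\frac{2L^2}{n}\,|\xi-\xi'|^2 .\tag{5}$$

Theorem 1 now gives the first claim.

For the second, take $\Phi_k(\xi,x)=\operatorname{softmax}(\nabla^k(\xi,x)/\tau)$. A fixed point $x$ for $\xi'$ satisfies $\Pi_{T\Delta}(\nabla^k(\xi',x)-\tau\ln x_k)=0$ for all $k$. Hence $\mathcal L^\tau(\xi,x)\le L^2|\xi-\xi'|^2$, and Theorem 1 applies again. ∎

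### B.2 Proof of Corollary 2

Fix $\lambda>0$. Let $K$ be the product of $\mathcal X$ with a ball containing $(\Lambda/\lambda)\,s(\mathcal X)$. Apply Theorem 1 to the map

$$(\xi,(x,y))\mapsto\big(\Phi(\xi,x),\,(\Lambda/\lambda)\,s(x)\big),$$

where $\Phi$ is the Nash map of B.1. Let $(x,y)$ be the endpoint of the martingale, and put $\xi=B_1$. Then $x$ is an equilibrium of the game $\xi'$, and $y=(\Lambda/\lambda)\,s(x)$.

The volatility bound gives $\mathbb E|y-\mathbb Ey|^2\le j\Lambda^2$. Therefore

$$\mathbb E|\xi'-\xi|^2\le n/\Lambda^2+j,\qquad \mathbb E|s(x)-\mathbb Es(x)|^2\le j\lambda^2 .$$

Claim 2 holds because $\exp(\langle v,X_t\rangle-\Lambda^2|v|^2t/2)$ is a supermartingale, where $X$ is the $\mathcal X$-component of the martingale.

The laws of $(\xi,\xi',x)$ are tight as $\lambda\to0$, and any limit satisfies claims 1–3. The bound on exploitability follows from (5). ∎

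### B.3 Proof of Proposition 1

Split the players into groups of size $g=\lceil25\Lambda^2\rceil\le26\Lambda^2$. A player in group $i$ earns $\xi_i/\sqrt g$ from the first action and $0$ from the second. This ensemble is $1$-Lipschitz.

Let $a_i$ be the average probability of the first action in group $i$. The covariance bound gives $\operatorname{Var}(a_i)\le\Lambda^2/g\le1/25$. By convexity,

$$\sum_{k\in\text{group }i}\epsilon_k^2\ge\big(\xi_i^+(1-a_i)+\xi_i^-a_i\big)^2 .$$

The quantity being squared has mean $\mathbb E\xi_i^+-\mathbb E[\xi_ia_i]\ge(2\pi)^{-1/2}-1/5$. Summing over the $n/g$ groups,

$$\mathbb E\,\bar\epsilon^2\ge\frac{\big((2\pi)^{-1/2}-1/5\big)^2}{g}\ge\frac1{700\Lambda^2}.\qquad∎$$

## Appendix C: Proof of Theorem 2

For each $n$, take $(B,X,\xi')$ from Theorem 1 applied to the Nash map of B.1.

**Choosing the overlap function.** Put

$$Q_t=\frac{|x_0|^2+\operatorname{tr}\langle X\rangle_t}{n}.$$

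This random function is nondecreasing and $m\Lambda^2$-Lipschitz, and $Q_0\in[0,1]$. Such functions form a compact subset of $C[0,1]$.

By Markov's inequality, the event $E=\{|\xi'-B_1|^2\le2n/\Lambda^2\}$ has probability at least $1/2$. Pass to a subsequence along which the law of $Q$ given $E$ converges weakly, and let $q$ be a point in the support of the limit. Since $Q_0$ is deterministic, $|x_0|^2/n\to q(0)$.

Now fix a tree shape and $\eta>0$. By the portmanteau theorem there is $\alpha>0$ such that, for all large $n$ in the subsequence, the event

$$G=E\cap\{\|Q-q\|_\infty<\eta/2\}$$

has probability at least $\alpha$.

**Branching the martingale.** Build one copy of the process for each leaf. At a vertex of depth $d$, its $b$ children independently continue $(B,X)$ over $[t_d,t_{d+1}]$, using the conditional law given the path so far. At each leaf, draw $\xi'$ from its conditional law given the whole path.

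Every leaf then carries a copy $(B^u,X^u,\xi'^{\,u})$ with the original law. Increments of $B$ are independent of the past, so the vectors $B^u_1$ have exactly the joint law of the instances $\xi^u$. We identify the two.

Consider a vertex of depth $d$, and condition on its path. The probability that $G$ holds at all leaves below it is at least $\Pr(G\mid\mathcal F_{t_d})^{b^{H-d}}$. This follows by downward induction on $d$, from the conditional independence of the children and Jensen's inequality. So $G$ holds at every leaf with probability at least $\alpha'=\alpha^{b^H}$.

**Overlaps concentrate.** Let $u\ne v$ and $t=t_{u\wedge v}$. Given their common path up to time $t$, the vectors $X^u_1$ and $X^v_1$ are independent, with mean $X_t$ and covariance at most $\Lambda^2I$. By Itô's formula,

$$\langle X^u_1,X^v_1\rangle-nQ_t=\langle X^u_1-X_t,X^v_1\rangle+\langle X_t,X^v_1-X_t\rangle+2\int_0^t\langle X_s,dX_s\rangle .$$

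All profiles have norm at most $\sqrt n$, so the three terms have $L^2$ norms at most $\Lambda\sqrt n$, $\Lambda\sqrt n$ and $2\Lambda\sqrt n$. For $u=v$ only the last term is present. Likewise, $\langle X^u_1,x_0\rangle-nQ_0$ has $L^2$ norm at most $\Lambda\sqrt n$.

By Chebyshev's inequality, all of these finitely many differences are at most $\eta n/2$ in absolute value, except with probability $O(1/n)$.

**From constant to high probability.** Let $\gamma$ be the standard Gaussian law of the array $\mathbf g$ of vertex vectors. Let $\mathcal S$ be the set of arrays for which there exist

- instances $\xi'^{\,u}$ with $|\xi'^{\,u}-\xi^u(\mathbf g)|\le\sqrt{2n}/\Lambda$, and
- exact equilibria $x^u$ of those instances that satisfy the overlap bounds of the theorem.

This set is closed, by compactness. The previous two steps show that $\gamma(\mathcal S)\ge\alpha'/2$ for large $n$.

Maurey's (1991) inequality states that $\int e^{\operatorname{dist}(\mathbf g,\mathcal S)^2/4}\,d\gamma\le1/\gamma(\mathcal S)$. Hence

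$$\gamma\big\{\operatorname{dist}(\mathbf g,\mathcal S)>\sqrt n/\Lambda\big\}\le\frac{2}{\alpha'}\,e^{-n/(4\Lambda^2)} .$$

Outside this event, take the equilibria $x^u$ belonging to a nearest point of $\mathcal S$. They satisfy the overlap bounds. Each $\xi^u$ is a $1$-Lipschitz function of $\mathbf g$, so $x^u$ is an exact equilibrium of an instance within distance $(1+\sqrt2)\sqrt n/\Lambda$ of $\xi^u$. By (5),

$$\bar\epsilon(\xi^u,x^u)\le\frac{(2+\sqrt2)L}{\Lambda}\le\epsilon .\qquad∎$$
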